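\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newcommand{\ZZ}{{\mathbb{Z}}}
\let\leq=\leqslant
\let\geq=\geqslant

\title[Average element order and unitriangular matrices]{The average element order of finite $p$-groups\\ and unitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-group, element orders, unitriangular matrices}
\subjclass[2020]{Primary 20D15, Secondary 20D60}

\begin{document}

\begin{abstract}
Write $o(G)$ for the average element order of a finite group $G$. Khukhro, Moret\'o and Zarrin proved that if $c>0$ and $p\geq 3/c$ is a prime, then some finite $p$-group $G$ has a normal abelian subgroup $N$ with $o(G)<o(N)^c$. We give a short self-contained proof, based on computing one power of a unitriangular matrix. The proof works for every prime $p$, and so it also answers a question of these authors.
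\end{abstract}

\maketitle

\section{Introduction}

The average element order of a finite group $G$ is the number
$$
o(G)=\frac{1}{|G|}\sum_{g\in G}|g|,
$$
with $|g|$ standing for the order of $g$. In his work on conjugacy classes of nilpotent groups, A.~Jaikin-Zapirain \cite[p.~1134]{jai} asked how small $o(G)$ can be in comparison with the average order of a normal subgroup. For $p$-groups and abelian subgroups his question reads as follows.

\begin{que}\label{jz}
Does the inequality $o(G)\geq o(N)^{1/2}$ hold whenever $N$ is a normal abelian subgroup of a finite $p$-group $G$?
\end{que}

E.~I.~Khukhro, A.~Moret\'o and M.~Zarrin \cite[Theorem~1.2]{kmz} showed that the inequality fails even with an arbitrary $c>0$ in place of $1/2$, provided that $p\geq 3/c$. We give a simpler proof of their theorem, in which the condition on $p$ is not needed.

\begin{thm}\label{main}
For every prime $p$ and every real $c>0$, some finite $p$-group $G$ has a normal abelian subgroup $N$ with $o(G)<o(N)^c$. More precisely, for every power $n>1$ of $p$ there is a finite $p$-group $G$ with a normal abelian subgroup $N$ such that
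\begin{equation}\label{bounds}
o(G)<(p+1)n\qquad\text{and}\qquad o(N)\geq (p-1)p^{n-1}.
\end{equation}
\end{thm}

It was asked in \cite[Question~1.5]{kmz} whether a bound $o(G)\geq o(N)^{c}$ holds if $c>0$ is allowed to depend on $p$. By Theorem~\ref{main}, there is no such bound for any prime. The case $c=1/2$ extends \cite[Corollary~1.3]{kmz} from $p\geq 5$ to all primes.

\begin{cor}\label{cor}
The answer to Question~\ref{jz} is negative for every prime $p$. Counterexamples are obtained from \eqref{bounds} with $n=16$ if $p=2$, with $n=9$ if $p=3$, and with $n=p$ if $p\geq5$.
\end{cor}

We keep the plan of \cite{kmz}, which is to extend an abelian group of large exponent by a $p$-group in such a way that almost all elements of the extension have small order. In \cite{kmz} the acting group is supplied by G.~E.~Wall's theorem on secretive $p$-groups \cite{wal}, together with a further property extracted from his construction. The abelian group is a quotient of an invariant lattice in an irreducible complex representation. Here the acting group is an explicit group of matrices, and the abelian group is a principal ideal in its group ring. Neither Wall's theorem nor representation theory is used, and the proof quotes no result from the papers cited.

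Section~2 contains the whole proof, with comments on the sources of its ingredients. In Section~3 we record some consequences and ask whether \eqref{bounds} can be improved.

\section{Unitriangular groups and counterexamples}

Throughout this section $p$ is a prime and $n>1$ is a power of $p$. We begin with the acting group.

\begin{lem}\label{matrices}
There is a finite $p$-group $P$ with a central element $z$ of order $p$ and a subgroup $M$ of index $p^n$ such that
\begin{itemize}
\item[\rm (a)] $h^n$ generates $\langle z\rangle$ for every $h\in P\setminus M$;
\item[\rm (b)] $h^n=1$ for every $h\in M$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be the field with $p^n$ elements. Let $P$ consist of all upper unitriangular $(n+1)\times(n+1)$ matrices $h$ over $F$ whose superdiagonal $(h_{12},h_{23},\dots,h_{n,n+1})$ has the form
$$
(a,\ a^p,\ \dots,\ a^{p^{n-1}}),\qquad a\in F.
$$
Superdiagonals add when unitriangular matrices are multiplied, and $a\mapsto a^p$ is additive. Hence $P$ is a $p$-group and $h\mapsto a$ is a homomorphism of $P$ onto $(F,+)$. Its kernel $M$ has index $p^n$.

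Let $I$ be the identity matrix, let $E$ be the matrix unit in position $(1,n+1)$, and put $z=I+E\in P$. Since $Ex=xE=0$ for every strictly upper triangular matrix $x$, the element $z$ is central and $z^k=I+kE$. In particular, $z$ has order $p$.

Let $h\in P$. As $h-I$ is strictly upper triangular of size $n+1$, its $n$-th power is $E$ multiplied by the product of the superdiagonal entries. Since $n$ is a power of the characteristic, we obtain
$$
h^n=I+(h-I)^n=I+\nu E,\qquad\text{where }\nu=a\cdot a^p\cdots a^{p^{n-1}}.
$$
We have $\nu^p=\nu$, because $a^{p^n}=a$. So $\nu$ lies in the prime field $\ZZ/p\ZZ$, and $h^n=z^\nu$. Finally, $\nu=0$ exactly when $a=0$, that is, when $h\in M$.
\end{proof}

Groups of this kind were first constructed by Wall \cite{wal}, in response to a question of L.~G.~Kov\'acs, J.~Neub\"user and B.~H.~Neumann \cite{knn}. According to the account in \cite[\S\,4]{kmz}, on which we rely, his family includes groups of exponent $p^m$ and rank $p^{m-1}$ for every $m\geq2$. These parameters correspond to $n=p^{m-1}$, and \cite{kmz} uses the case $m=2$. We therefore claim no novelty for the existence of such groups, only a direct route to the properties needed here. As far as we recall, Wall also uses elements $1+x$ with $x$ in a nilpotent algebra, and a form without nontrivial zeros; these ideas should be credited to him. The element $\nu$ is the norm of $a$, and our computation is a matrix version of the classical identity $(at)^n=\nu t^n$ in the skew polynomial ring with $ta=a^pt$.

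The next lemma is a variant of \cite[Lemma~4.2]{kmz}. The idea of making $1+z+\dots+z^{p-1}$ act as zero comes from there, as does the count that follows the lemma. From now on we regard $P$ as an abstract group, so that sums of its elements are formal sums in a group ring.

\begin{lem}\label{extension}
Let $P$, $z$ and $M$ be as in Lemma~\ref{matrices}. There is a semidirect product $G=P\ltimes N$, with $N$ a finite abelian group of exponent $p^n$, such that
\begin{itemize}
\item[\rm (a)] $|g|\leq pn$ for every $g\in G\setminus MN$;
\item[\rm (b)] $|g|\leq p^nn$ for every $g\in MN$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R=(\ZZ/p^n\ZZ)[P]$ and $N=R(z-1)$. Since $z$ is central, $N$ is a two-sided ideal of $R$. Its additive group has exponent $p^n$, because $z-1$ has additive order $p^n$. The group $P$ acts on $N$ by right multiplication, and we let $G$ be the set of pairs $(h,u)$, with $h\in P$ and $u\in N$, multiplied by the rule
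$$
(h,u)(h',u')=(hh',\,uh'+u').
$$

If $g\notin MN$, then $g^n=(y,v)$, where $y$ generates $\langle z\rangle$ and $v\in N$. Hence
$$
g^{pn}=\bigl(y^p,\ v(1+y+\dots+y^{p-1})\bigr)=\bigl(1,\ v(1+z+\dots+z^{p-1})\bigr)=(1,0),
$$
since $v\in R(z-1)$ and $(z-1)(1+z+\dots+z^{p-1})=z^p-1=0$. If $g\in MN$, then $g^n\in N$, so that $|g|$ divides $p^nn$.
\end{proof}

It remains to take averages.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G$ and $N$ from Lemma~\ref{extension}. The subgroup $MN$ has index $p^n$ in the $p$-group $G$, and therefore
$$
o(G)\leq(1-p^{-n})\cdot pn+p^{-n}\cdot p^nn<(p+1)n.
$$
In the abelian $p$-group $N$, the elements of order less than $p^n$ form a proper subgroup. Thus the proportion of elements of order $p^n$ is at least $1-1/p$, and $o(N)\geq(p-1)p^{n-1}$. This proves \eqref{bounds}. Given $c>0$, for any sufficiently large power $n$ of $p$ we have
$$
o(G)<(p+1)n\leq p^{c(n-1)}\leq o(N)^c. \qedhere
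$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{bounds}, it is enough to check that $(p+1)^2n^2\leq(p-1)p^{n-1}$. For $p=2$ and $n=16$ this reads $2304\leq 32768$, and for $p=3$ and $n=9$ it reads $1296\leq 13122$. For $n=p\geq5$ we have $(p+1)^2p^2\leq(p-1)p^4\leq(p-1)p^{p-1}$.
\end{proof}

\section{Related questions}

Fix a prime $p$. The groups satisfying \eqref{bounds} have $o(N)$ arbitrarily large and
$$
o(G)<(p+1)\bigl(1+\log_p o(N)\bigr).
$$
Since $o(N)\leq\exp(G)$, it follows that for any constants $b,c>0$ some of these groups satisfy
$$
o(G)<b\cdot o(N)^c\leq b\cdot\exp(G)^c.
$$
Thus Questions~1.4 and~3.1 of \cite{kmz}, which concern lower bounds of this form with $c=1/2$, have negative answers within the $p$-groups for each fixed $p$. Any lower bound for $o(G)$ in terms of $o(N)$ can grow at most logarithmically. We do not know whether this rate is the right one.

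\begin{que}
Given a prime $p$, is there a constant $b>0$ such that $o(G)\geq b\log o(N)$ for all finite $p$-groups $G$ and all normal abelian subgroups $N$ of $G$?
\end{que}

\end{document}
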